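\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\q}{{\boldsymbol{q}}}
\newcommand{\omq}{{\boldsymbol{Q}}}
\newcommand{\On}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\Goal}{\mathit{Goal}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\LOGCFL}{\ensuremath{\mathsf{LOGCFL}}}
\newcommand{\OWLQL}{\textsl{OWL\,2\,QL}}

\title{Optimal Datalog Rewritings for Spider-Free Ontology-Mediated Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider conjunctive queries mediated by arbitrary \OWLQL{} ontologies or, more generally, by linear tgds of bounded arity. If the queries have bounded treewidth and exclude a fixed spider (a subdivided star) as an induced minor, then nonrecursive datalog rewritings can be computed in deterministic logspace and evaluated in \LOGCFL. For classes of query graphs closed under induced minors, this condition is also necessary for the existence of polynomial-size rewritings of bounded width, and query answering for every such class is \NL-, \LOGCFL- or \NP-complete.
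\end{abstract}

\section{Introduction}

\begin{figure}[t]
\centering\tabcolsep=4pt
\begin{tabular}{|l|l|l|}\hline
class of Gaifman graphs & complexity & NDL-rewritings\\\hline
bounded treewidth, omits a path & \NL & polynomial, linear\\
bounded treewidth, all paths, omits a spider & \LOGCFL & polynomial\\
all spiders & \NP & exponential size\\
unbounded treewidth & \NP & unbounded width\\\hline
\end{tabular}
\caption{OMQs with arbitrary ontologies and Gaifman graphs from a class closed under induced minors (Theorem~\ref{thm:tri}). All bounds on combined complexity are tight. The rewritings in the first two rows have bounded width.}
\label{fig:results}
\end{figure}

In ontology-based data access~\cite{Poggi}, an ontology-mediated query (OMQ), which consists of an ontology and a conjunctive query (CQ), is answered by rewriting it into a database query. Without an ontology, the tractable shapes of CQs are, under a standard complexity assumption, those of bounded treewidth~\cite{GSS}. With \OWLQL{} ontologies, even tree-shaped CQs are \NP-hard~\cite{KKZ11} and may need exponential nonrecursive datalog (NDL) rewritings~\cite{Price}. We ask which shapes stay tractable when the ontology is unrestricted, and whether rewriting achieves the optimal complexity for all of them.

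Building on the complexity results of~\cite{BKP15}, Bienvenu et al.~\cite{DL16,PODS17} gave optimal NDL-rewritings in three cases. For ontologies of bounded depth, they obtained \LOGCFL{} for CQs of bounded treewidth and \NL{} for trees with boundedly many leaves. For arbitrary ontologies, they obtained \LOGCFL{} for trees with boundedly many leaves. The closest work to ours is~\cite{DL17}, which lifts these results to linear tuple-generating dependencies (tgds) of bounded arity. For arbitrary ontologies, it requires an acyclic CQ whose join tree has boundedly many leaves. Polynomial NDL-rewritings are also known to exist for bounded treewidth under a semantic assumption, the polynomial fundamental set property~\cite{JACM}. The characterisations in~\cite{BFLP,BDFLP} are mainly concerned with fixed-parameter tractability, which allows an arbitrary dependence on the OMQ.

In this paper, we prove that, for arbitrary ontologies, it is enough that the CQs have bounded treewidth and exclude some spider as an induced minor (Theorem~\ref{thm:main}). Such CQs may be cyclic and may have any number of leaves. For \OWLQL, a weaker metric condition suffices, which also admits grids of bounded height. The same construction covers ontologies of bounded depth and has a linear variant (Theorem~\ref{thm:lin}). It thus applies to all the classes of~\cite{DL16,PODS17,DL17}, and it runs in deterministic logspace with no oracle. The key step is to show that the CQ, together with a suitably unravelled image of it in the chase, has bounded treewidth. Adapting known lower bounds, we then show that no other class closed under induced minors has polynomial rewritings of bounded width. Figure~\ref{fig:results} gives the resulting classification.

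\section{Preliminaries}\label{sec:prelims}

Fix $r\ge2$. All predicates have arity between $1$ and $r$. An \emph{ontology} $\On$ is a finite set of \emph{linear tgds} $\gamma_0\to\exists\vec y\,\gamma_1$, where $\gamma_0,\gamma_1$ are atoms without constants. The \OWLQL{} inclusions of~\cite{DL16} are linear tgds with $r=2$, apart from those with $\bot$, which can be disregarded in the usual way~\cite{CGL,PODS17}. An \emph{ABox} $\A$ is a finite set of ground atoms, and its constants are called \emph{individuals}. An \emph{OMQ} is a pair $\omq=(\On,\q(\vec x))$, where $\q$ is a constant-free CQ with answer variables $\vec x$. We write $\On,\A\models\q(\vec a)$ if $\q(\vec a)$ is true in all models of $\On$ and $\A$.

A \emph{chase} $\C$ is a model of $\On$ obtained from $\A$ by a possibly infinite sequence of steps. Each step applies a tgd to an atom and adds a new atom as its \emph{child}, with fresh \emph{nulls} for the existential variables. For any chase, $\On,\A\models\q(\vec a)$ iff some homomorphism $\q\to\C$ maps $\vec x$ to $\vec a$. In all forests, we count a vertex among its own ancestors and descendants. We order the nulls by time of creation, breaking ties arbitrarily, so that $e<e'$ means that $e$ is older. Let $\beta_e$ be the first atom containing $e$. Linearity gives the following.
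\begin{description}
\item[(C1)] Every atom containing $e$ is a descendant of $\beta_e$.
\item[(C2)] If $\gamma$ is a descendant of $\beta$, then the terms of $\gamma$ that do not occur in $\beta$ are nulls created after $\beta$. Moreover, $\On$ and $\beta$ entail $\gamma$ with these terms existentially quantified.
\end{description}
A chase has \emph{depth} $\le d$ if it has no nulls $e_0<\dots<e_d$ such that each $e_{i-1}$ occurs in $\beta_{e_i}$. An ontology has depth $\le d$ if every ABox has such a chase. An \OWLQL{} TBox of depth $d$ in the sense of~\cite{DL16} has this property: give priority to tgds without $\exists$, and skip steps whose head is already satisfied.

An \emph{NDL query} $(\Pi,\Goal(\vec x))$ is a nonrecursive datalog program with a goal predicate. Bodies may contain equalities, and we omit atoms $z=z$ that serve only to put a head variable in the body. All our IDB atoms have $\vec x$ as additional arguments, called \emph{parameters}, which we do not display. As in~\cite{DL16}, the \emph{width} is the largest number of other variables in a clause. A program is \emph{linear} if no body has two IDB atoms. A \emph{derivation} over $\A$ is a tree of ground instances of clauses in which all EDB body atoms are true in $\A$ and each IDB body atom is the head of one child. The query is an \emph{NDL-rewriting} of $\omq$ if, for all $\A$ and all tuples $\vec a$ of its individuals, $\Goal(\vec a)$ has a derivation iff $\On,\A\models\q(\vec a)$.

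The \emph{Gaifman graph} $G$ of $\q$ has the set $V$ of variables as vertices, two of them being adjacent if they share an atom. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We call $X$ \emph{connected} if $G[X]$ is nonempty and connected. The length of a path is its number of edges. We use the following standard facts. The bags of a tree decomposition that meet a connected set form a subtree. Treewidth does not increase under minors. A graph of treewidth $\le t$ is $(t+1)$-colourable and has no $K_{t+1,t+1}$ minor.

An \emph{induced minor} is obtained by deleting vertices and contracting edges. The \emph{$s$-spider} consists of $s$ disjoint paths of $s$ vertices each and a further vertex adjacent to one end of each path. We call $G$
\begin{itemize}
\item \emph{$s$-spider-free} if the $s$-spider is not an induced minor of $G$;
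\item \emph{$s$-fenced} if every connected $X$ is contained in a set $Z$ such that $|N(Z)|\le s$ and all vertices of $Z$ are within distance $s$ of $X$.
\end{itemize}

\begin{example}\label{ex:classes}
Suppose $\q$ has a join tree with at most $m\ge 2$ leaves. Then $G$ has treewidth $<r$ and is an intersection graph of subtrees of that tree. The latter property is inherited by induced minors. In such a representation of a spider, each of its paths uses a different edge leaving the subtree of the centre, and at most $m$ edges leave a subtree. So $G$ is $(m+1)$-spider-free. Trees with at most $m$ leaves are also $(m+1)$-spider-free.

Other spider-free classes of bounded treewidth are the cycles, the subdivisions of any fixed graph, and the bounded-leaf trees with any number of bounded-depth trees attached. The $m\times n$ grid is $2m$-fenced for every $n$: take for $Z$ the union of the columns that meet $X$.
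\end{example}

\section{NL and LOGCFL Evaluation of Nonrecursive Datalog}

We need two facts on evaluation. The first is Theorem~1 of~\cite{DL16}, and the second is a form of the polynomial fringe principle of Ullman and Van Gelder~\cite{UVG}.

\begin{lemma}\label{l:eval}
Fix $w$ and a polynomial $p$. For combined complexity, evaluation of NDL queries of width $\le w$ is in \NL{} if they are linear, and in \LOGCFL{} if all their derivations have at most $p(|\Pi|)$ nodes.
\end{lemma}
\begin{proof}
For the second claim, a nondeterministic machine guesses a derivation depth first and keeps the pending ground atoms on a stack. Each atom is given by a position in $\Pi$ and at most $w$ individuals. The machine runs in polynomial time and uses logarithmic space besides the stack, which characterises \LOGCFL~\cite{Sud}.\qed
\end{proof}

The next lemma lets us move ontology reasoning into the rewriting. A \emph{conditional clause} is a clause paired with an instance of a fixed problem in \NL. It may be used only if the instance is positive.

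\begin{lemma}\label{l:cond}
Conditional clauses can be eliminated in logspace. This preserves answers, width, nonrecursiveness and linearity, and enlarges derivations at most polynomially.
\end{lemma}
\begin{proof}
Let $H\leftarrow\varphi$ be a conditional clause with variables $\vec z$. Take the configuration graph of a clocked \NL{} machine on its instance, which is acyclic, and a fresh predicate $K_c$ for each configuration $c$. Replace the clause by $K_c(\vec z)\leftarrow\varphi$ for the initial $c$, by $K_{c'}(\vec z)\leftarrow K_c(\vec z)$ for each move from $c$ to $c'$, and by $H\leftarrow K_c(\vec z)$ for each accepting~$c$.\qed
\end{proof}

\section{Certificates for Certain Answers}\label{sec:cert}

In this section, we replace homomorphisms into the chase by labellings that can be checked locally. Short descriptions of the relevant part of a chase go back to~\cite{JK}, and were used for rewriting linear tgds in~\cite{GMP}. What matters here is the graph formed by the local checks.

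Give each variable $y\in V$ a \emph{name} $\hat y$, and let $\hat G$ be $G$ with a new vertex $\hat y$ and an edge $\{y,\hat y\}$ for every $y$. A \emph{pattern} is an atom with a predicate from $\omq$ whose arguments are individuals, names or existentially quantified variables, the last taken from a fixed set of size $r$. A pattern $\psi$ \emph{entails} $\chi$ if $\On\cup\{\psi\}\models\chi$, where names are read as constants. In that case, all names of $\chi$ occur in $\psi$. Entailment is in \NL: guess a branch of a chase of $\psi$, storing one atom at a time. We write $\exists u\,\varphi$ for $\varphi$ with the name $u$ quantified away.

A \emph{record} is a tuple $(u,p,i,\varphi)$, where $u,p$ are names, $1\le i\le|V|$ and $\varphi$ is a pattern. A \emph{labelling} $\lambda$ assigns to each variable an individual or a record. To each name $u$ it assigns a blank or a record beginning with $u$. A variable labelled $(u,p,i,\varphi)$ \emph{points to} $u$, and a name with this label \emph{points to} $p$ if $i>1$. For $\gamma\in\q$, we obtain $\gamma\lambda$ by replacing each variable with its individual or with the name it points to. We call $\lambda$ a \emph{certificate for} $\vec a$ if $\lambda(\vec x)=\vec a$ and it passes the following \emph{tests}.
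\begin{description}
\item[(T1)] If a variable $y$ points to $u$, then $\lambda(y)=\lambda(u)$.
\item[(T2)] Let $\lambda(u)=(u,p,i,\varphi)$. If $i=1$, then an atom of $\A$ entails $\exists u\,\varphi$. If $i>1$, then $\lambda(p)$ has the form $(p,p',i-1,\psi)$ and $\psi$ entails $\exists u\,\varphi$.
\item[(T3)] For $\gamma\in\q$, the atom $\gamma\lambda$ is entailed by an atom of $\A$ or by the pattern in the label of a variable of $\gamma$.
\end{description}
The \emph{scope} of a test of type (T1) or (T2) is the vertex concerned together with the name it points to, if any. For (T3), it is the set of variables of $\gamma$.

\begin{lemma}\label{l:sound}
If there is a certificate for $\vec a$, then $\On,\A\models\q(\vec a)$.
\end{lemma}
\begin{proof}
Take a model of $\On$ and $\A$. By induction on $i$, we interpret each name $u$ labelled $(u,p,i,\varphi)$ so that $\varphi$ is true. By (T2), any other name in $\varphi$ occurs in the pattern of $p$ and is already interpreted, and $\exists u\,\varphi$ is true. We interpret $u$ by a witness. By (T1) and (T3), all atoms $\gamma\lambda$ are then true.\qed
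\end{proof}

Conversely, fix a homomorphism $h\colon\q\to\C$ with $h(\vec x)=\vec a$. Call $y$ \emph{anonymous} if $h(y)$ is a null. For such $y$, let $X(y)$ be the component of $y$ in the subgraph of $G$ induced by the anonymous $z$ with $h(z)\ge h(y)$. These sets are nested versions of the tree witnesses of~\cite{KKZ12}. For each set $X$ of this form, choose one $y$ with $X=X(y)$. We call $u=\hat y$ a \emph{node}, and put $X_u=X$ and $h(u)=h(y)$. For anonymous $z$, let $b(z)$ be the node with $X_{b(z)}=X(z)$. When we apply $b$ to a set, we ignore the variables that are not anonymous.

If $X(y)$ and $X(z)$ meet or are adjacent and $h(y)\ge h(z)$, then $X(y)\subseteq X(z)$. So inclusion arranges the nodes in a forest $F$, with the maximal sets at the roots, and $z\in X_u$ iff $b(z)$ is a descendant of $u$. Let $\lev(u)$ be the number of ancestors of $u$. For a variable $z$, put $\lev(z)=\lev(b(z))$ if $z$ is anonymous and $\lev(z)=0$ otherwise. Finally, let
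\[
\up(u)=\{u\}\cup b(N(X_u)),\qquad \up^0(u)=\{u\},\qquad \up^{j+1}(u)=\bigcup\nolimits_{v\in\up^j(u)}\up(v).
\]

\begin{lemma}\label{l:forest}
\begin{enumerate}
\item[(i)] The set $\up(u)$ consists of at most $r$ ancestors of $u$. If $u$ has a parent $p$, then $p\in\up(u)\subseteq\{u\}\cup\up(p)$.
\item[(ii)] If a path of length $\le j$ inside $X_{b(y)}$ joins $x$ to $y$, then $b(y)\in\up^j(b(x))$.
\item[(iii)] If $\C$ has depth $\le d$, then all levels are at most $d$. If $r=2$, then the levels of adjacent variables differ by at most $1$.
\item[(iv)] There is a certificate $\lambda_h$ for $\vec a$ in which each anonymous $y$ points to $b(y)$, each non-root node points to its parent, and there are no other pointers.
\end{enumerate}
\end{lemma}

The proof is in the appendix. We call the pointers of $\lambda_h$ \emph{links}, and denote by $G^+$ the graph $\hat G$ with the links added as undirected edges.

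\begin{example}
Let $\On=\{A\sqsubseteq\exists R,\ \exists R^-\sqsubseteq A\}$ and $\A=\{A(a)\}$. The chase is an $R$-path $a,e_1,e_2,\dots$ Map the cycle $R(y_0,y_1)$, $R(y_2,y_1)$, $R(y_2,y_3)$, $R(y_0,y_3)$ into it by $y_0,y_2\mapsto e_1$ and $y_1,y_3\mapsto e_2$. Then $F$ has a root $u$ with $X_u=V$ and two children $v,w$ with $X_v=\{y_1\}$ and $X_w=\{y_3\}$. Their patterns are $R(a,u)$, $R(u,v)$ and $R(u,w)$. The null $e_2$ receives two names, which keeps the set below each node connected.
\end{example}

Given a tree decomposition of $G$, we form its \emph{extension} by adding to each bag, for every $x$ in it, the name $\hat x$ and all ancestors of $b(x)$. A node $u$ then lies in exactly the bags that meet the connected set $X_u$. So the extension is a tree decomposition of $G^+$, although its width may be large.

\section{Spider-Free CQs and Arbitrary Ontologies}\label{sec:main}

\begin{theorem}\label{thm:main}
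Fix $r\ge2$ and $s,t\ge1$. Consider the OMQs $(\On,\q)$ whose Gaifman graph $G$ has treewidth $\le t$ and which satisfy at least one of the following:
\begin{enumerate}
\item[(a)] $G$ is $s$-spider-free;
\item[(b)] $r=2$ and $G$ is $s$-fenced;
\item[(c)] $\On$ has depth $\le s$.
\end{enumerate}
A deterministic logspace transducer computes for these OMQs NDL-rewritings of bounded width, which can be evaluated in \LOGCFL{} for combined complexity.
\end{theorem}

In this section, a \emph{constant} is a number depending only on $r,s,t$. We begin with two lemmas on case (a). Put $\ell=(t+1)s$. For connected $X$, an \emph{$X$-leg} is an induced path $y_1\dots y_s$ outside $X$ such that $y_1$, and no other $y_i$, has a neighbour in $X$.

\begin{lemma}\label{l:legs}
In case \textup{(a)}, any family of disjoint $X$-legs has fewer than $\ell$ members.
\end{lemma}
\begin{proof}
Given $\ell$ disjoint legs, contract each of them and colour the resulting minor with $t+1$ colours. Some $s$ legs have the same colour, and so are pairwise non-adjacent. These legs, together with $X$ contracted to a vertex, induce the $s$-spider.\qed
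\end{proof}

Deleting a maximal family of legs destroys the long induced paths that leave $X$. We also need to destroy those that start at the deleted vertices. This requires further deletions, and we have to show that the process stops.

\begin{lemma}\label{l:fence}
In case \textup{(a)}, every connected $X$ is contained in a set $Z$ such that $|N(Z)|\le s\ell(1+t\ell)^s$ and every induced path that starts in $N(Z)\cup N(X)$ and has all its other vertices in $Z\setminus N[X]$ has length less than $\ell$.
\end{lemma}
\begin{proof}
Delete a maximal family of disjoint $X$-legs, and let $Z_0$ be the component containing $X$. Then $|N(Z_0)|\le s\ell$, and $Z_0$ contains no $X$-leg.

A \emph{long path} is an induced path $L$ with $\ell$ vertices, all in $Z_0\setminus N[X]$. Let $Z(L)$ be the component of $G[Z_0\setminus N[L]]$ that contains $X$. We call the vertices of $N(Z(L))\cap Z_0$ the \emph{gates} of $L$. They all belong to $N(L)$.

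A gate $g$ has a neighbour among any $s$ consecutive vertices of $L$. Otherwise, $L$ has a subpath $w_0\dots w_s$ on which $w_0$ is the only neighbour of $g$. Take a shortest path from $X$ to $g$ in $G[Z(L)\cup\{g\}]$, drop its first vertex and append $w_0\dots w_s$. The result is an induced path that begins with an $X$-leg inside $Z_0$, which is impossible. Now cut $L$ into $t+1$ blocks of $s$ vertices. Every gate is adjacent to every block, and $G$ has no $K_{t+1,t+1}$ minor. Hence
\begin{equation}\label{eq:gates}
L\text{ has at most $t$ gates, and each has at least two neighbours on }L.
\end{equation}

A \emph{tail} of a vertex $z$ is a long path $L$ such that $z$ followed by $L$ is an induced path. Given $Z_i$, choose for each $z\in N(Z_i)$ a maximal family of disjoint tails of $z$ inside $Z_i$. Each tail begins with a $\{z\}$-leg, so the family has fewer than $\ell$ members. Let $\mathcal L_i$ be the union of these families. Let $Z_{i+1}$ be the component containing $X$ after all $N[L]$ with $L\in\mathcal L_i$ are deleted from $G[Z_i]$. Then $Z_{i+1}\subseteq Z(L)$ for $L\in\mathcal L_i$, and so each vertex of $N(Z_{i+1})\setminus N(Z_i)$ lies in $Z_i$ and is a gate of some $L\in\mathcal L_i$. By~\eqref{eq:gates}, $|N(Z_{i+1})|\le(1+t\ell)|N(Z_i)|$. We take $Z=Z_s$.

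Suppose that some $z_s\in N(Z_s)$ has a tail inside $Z_s$. For $i=s,\dots,1$, we argue as follows. The vertex $z_i\in N(Z_i)$ has a tail inside $Z_i$, and this tail is disjoint from all members of $\mathcal L_{i-1}$. By maximality, $z_i\notin N(Z_{i-1})$. So $z_i$ lies in $Z_{i-1}$ and is a gate of some $L_{i-1}\in\mathcal L_{i-1}$, which is a tail of some $z_{i-1}\in N(Z_{i-1})$. The set
\[
H=Z_s\cup\{z_1,\dots,z_s\}\cup L_1\cup\dots\cup L_{s-1}
\]
is connected and contained in $Z_0$. Define the \emph{rank} of $y\in H$ as the largest $i\le s$ with $y\in Z_i$. Then $z_i$ has rank $i-1$, and the vertices of $L_i$ have rank $i$. For $1\le i<s$, no vertex of $L_i$ has a neighbour in $Z_{i+1}$. Nor does $z_i$, since it would be a gate of $L_i$ with only one neighbour on $L_i$. So ranks change by at most $1$ along edges of $G[H]$. As $X$ has rank $s$ and $z_1$ has rank $0$, a shortest path from $X$ to $z_1$ in $G[H]$ has length at least $s$. It therefore contains an $X$-leg, a contradiction.

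This proves the claim for paths starting in $N(Z)$. Any other path as in the statement starts in $N(X)\cap Z$, and has fewer than $s$ vertices because $Z$ contains no $X$-leg.\qed
\end{proof}

We return to all three cases. Fix a chase, of depth $\le s$ in case (c), and a homomorphism $h$ into it. Let $F$ and $G^+$ be as in Section~\ref{sec:cert}.

\begin{lemma}\label{l:sep}
There is a constant $k_1$ such that, for every node $v$, some set of at most $k_1$ vertices meets all paths in $G^+$ from a descendant of $v$ to a proper ancestor of~$v$.
\end{lemma}
\begin{proof}
In case (c), take the proper ancestors of $v$ and use Lemma~\ref{l:forest}~(iii). Otherwise, let $X=X_v$. Take $Z$ from Lemma~\ref{l:fence} in case (a), and from the definition of $s$-fenced in case (b). Call a node $f$ \emph{inner} if $X_f\subseteq Z$ and $f$ is not a proper ancestor of $v$. Call $f$ \emph{critical} if it belongs to $b(N[Z])$ and is not inner.

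Let $I$ consist of $Z$ and the inner nodes. Each path in question starts in $I$ and ends outside it. It avoids the names that are not nodes, as these have degree $1$. We check that its first vertex outside $I$ is in $N(Z)$ or is critical. From a variable $y\in Z$, the path can move only to $N[Z]$ or to $b(y)$, which is inner or critical. From an inner node $f$, it can move to a variable in $X_f\subseteq Z$, to a child, which is inner, or to the parent. The parent belongs to $b(N(X_f))\subseteq b(N[Z])$ by Lemma~\ref{l:forest}~(i), and so is inner or critical.

It remains to count the critical nodes. Let $f=b(y)$ be critical, with $y\in N[Z]$. Then $y\notin X$, since all descendants of $v$ are inner.

In case (a), the connected set $X_f$ contains $y$ and a vertex that is in $X$ or outside $Z$. So it meets $N(Z)\cup N(X)$. Take a shortest path in $G[X_f]$ from $N(Z)\cup N(X)$ to $y$. It is induced, and all its vertices after the first one, $x$, lie in $Z\setminus N[X]$. Its length is thus less than $\ell$, and $f\in\up^\ell(b(x))$ by Lemma~\ref{l:forest}~(ii). Since $b(x)\in b(N(Z))\cup\up(v)$, there are at most $(|N(Z)|+r)r^\ell$ critical nodes.

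In case (b), either $f$ is an ancestor of $v$ or $X_f$ meets $N(Z)$. So $f$ is an ancestor of one of at most $s+1$ nodes. By Lemma~\ref{l:forest}~(i) and~(iii), all vertices of $N(X)$ have level $\lev(v)-1$. As $y$ is within distance $s$ of $N(X)$, there are at most $2s+1$ possible values of $\lev(f)$. This leaves at most $(s+1)(2s+1)$ critical nodes.\qed
\end{proof}

A \emph{bramble} is a family of connected sets any two of which have a connected union. Its \emph{order} is the least size of a set meeting all its members. Every tree decomposition has a bag that meets all members of a given bramble, and the maximal order of a bramble equals the treewidth plus one~\cite{ST}.

\begin{lemma}\label{l:tw}
The treewidth of $G^+$ is less than $(t+1)(2k_1+3)$.
\end{lemma}
\begin{proof}
Take a bramble in $G^+$. For a vertex set $Y$, let $\mu(Y)$ be the least size of a set that meets all members meeting $Y$. Then $\mu$ is monotone and subadditive, and $\mu(Y)\le|Y|$.

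Let $P=v_1\dots v_m$ be a path in $F$ starting at a root. For each $j$, one of the sets $\{v_1,\dots,v_j\}$ and $\{v_{j+1},\dots,v_m\}$ has $\mu\le k_1$. Otherwise, the set given by Lemma~\ref{l:sep} for $v_{j+1}$ would miss a member meeting the first set and a member meeting the second, although their union is connected. If $\mu(P)>k_1$, take the least $j$ with $\mu(\{v_1,\dots,v_j\})>k_1$. The parts of $P$ before and after $v_j$ then both have $\mu\le k_1$. So $\mu(P)\le2k_1+1$ in any case.

Consider the extension of a tree decomposition of $G$ of width $\le t$. One of its bags, $B$, meets all members, and so the order of the bramble is $\mu(B)$. This bag is covered by $t+1$ paths starting at roots and $2(t+1)$ further vertices. Hence $\mu(B)\le(t+1)(2k_1+3)$.\qed
\end{proof}

The rewriting has access to $\hat G$ but not to $G^+$, which depends on $h$. The next lemma shows that the components of $G^+-B$, for a bag $B$, have short descriptions in terms of $\hat G$.

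\begin{lemma}\label{l:dec}
For some constant $k$, the graph $G^+$ has a tree decomposition such that, for each bag $B$, we have $|B|\le k$ and at most $k$ components of $\hat G-B$ are joined by a link to another component of $\hat G-B$.
\end{lemma}
\begin{proof}
Take a decomposition given by Lemma~\ref{l:tw}. To each bag, simultaneously add $\up^s(u)$ for every node $u$ in it, $\hat x$ for every variable $x$ in it, and $\up^s(b(x))$ for every anonymous $x$ in it. By Lemma~\ref{l:forest}~(i) and induction, $\up^s(u)\subseteq\{u\}\cup\up^s(p)$ if $p$ is the parent of $u$. So the vertices that cause a node $f$ to be added form a connected set of $G^+$ containing $f$. The result is therefore a tree decomposition, and its bags have constant size.

Fix one of the new bags, $B$. Each name outside $B$ lies in the same component of $\hat G-B$ as its variable. Call a component \emph{open} if it contains an anonymous $y$ such that $b(y)\notin B$ and $X_{b(y)}$ meets $B$.

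Suppose that a vertex of a component $K$ points to a node $f$ in another component $K'$. We show that both are open. The connected set $X_f$ meets $K$ and $K'$, and so it meets $B$. Hence $K'$ is open, and so is $K$ if the pointing vertex is a variable. Suppose instead that it is a child $w$ of $f$. If $X_w$ meets $B$, then the variable named $w$ shows that $K$ is open. Otherwise $X_w\subseteq K$, and $f=b(z)$ for some $z\in N(X_w)$. As $f\notin B$, we have $z\notin B$. So $z\in K$, and $K$ is open again.

We now count the open components. Let $K$ be open because of $y$, and take a shortest path in $G[X_{b(y)}]$ from $B$ to $y$. It starts at a variable $x\in B$, and its other vertices lie in $K$. The node $b(y)$ is an ancestor of $b(x)$ outside $\up^s(b(x))$.

In case (a), the path has length greater than $s$ by Lemma~\ref{l:forest}~(ii), so $K$ contains an $\{x\}$-leg. By Lemma~\ref{l:legs}, each $x$ accounts for fewer than $\ell$ components. In cases (b) and (c), note that $\up^s(b(x))$ contains all ancestors at most $s$ steps above $b(x)$, so $\lev(x)-\lev(y)>s$. In case (c), this is impossible. In case (b), it implies that $y$ is at distance greater than $s$ from $x$. Then $K$ meets $N(Z)$, where $Z$ is the set given for $\{x\}$ by the definition of $s$-fenced, and each $x$ accounts for at most $s$ components.\qed
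\end{proof}

We now define the program $\Pi_\omq$. It guesses a certificate piece by piece, remembering at most $k$ labels at a time. A \emph{state} is a pair $(B,U)$, where $B$ is a set of at most $k$ vertices of $\hat G$ and $U$ is a nonempty union of at most $k$ components of $\hat G-B$. Here $B$ holds the remembered vertices and $U$ those still to be labelled.

A \emph{symbolic labelling} of at most $k$ vertices has datalog variables from $z_1,\dots,z_{kr}$ in place of individuals. If its domain includes $B$, we write $P_{B,U}[\lambda]$ for the following atom. The predicate is determined by $B$, $U$ and the restriction of $\lambda$ to $B$ with the datalog variables erased. The arguments are the erased variables in order of occurrence. A ground atom of this form thus determines an ordinary labelling of $B$. There are three kinds of clauses.

The \emph{goal clause} is $\Goal\leftarrow\bigwedge_U P_{\emptyset,U}$, where $U$ ranges over the components of $\hat G$.

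For each state $(B,U)$, each $\lambda$ on $B$, and each $v\in B$ that has no $\hat G$-neighbour in $U$ and does not point into $U$, there is a \emph{forgetting clause}
\[
P_{B,U}[\lambda]\ \leftarrow\ P_{B\setminus\{v\},U}[\lambda].
\]

Finally, let $(B,U)$ be a state, $\emptyset\ne D\subseteq U$, $B'=B\cup D$ and $|B'|\le k$. A partition of $U\setminus D$ into $U_1,\dots,U_m$ ($m\ge0$) is \emph{admissible} if all $(B',U_i)$ are states and all but at most $k$ components of $\hat G[U\setminus D]$ are parts by themselves. Let $\lambda$ be a symbolic labelling of $B'$ in which all pointers from $D$ lead into $B\cup U$ and all answer variables in $D$ are labelled by datalog variables. For each such $\lambda$ and each admissible partition, there is a \emph{splitting clause}
\begin{equation}\label{eq:split}
P_{B,U}[\lambda]\ \leftarrow\ \mathsf{Test}^\lambda\ \land\bigwedge_{x\in D\cap\vec x}(\lambda(x)=x)\ \land\bigwedge_{1\le i\le m}P_{B',U_i}[\lambda].
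\end{equation}
Here $\mathsf{Test}^\lambda$ stands for all the tests whose scope is contained in $B'$.

Formally, \eqref{eq:split} abbreviates a chain of clauses. Let $\vec z$ be the datalog variables of $\lambda$, and number the tests $1,\dots,n$. Each test is a disjunction of polynomially many alternatives. An alternative is a condition on labels and entailment, decidable in \NL, possibly together with one ABox atom $\alpha$ over $\vec z$ and $r$ further variables. In the conditions, datalog variables are treated as distinct constants. Take fresh predicates $T_0,\dots,T_n$. The first clause of the chain derives $T_0(\vec z)$ from the body of~\eqref{eq:split} without $\mathsf{Test}^\lambda$. Each alternative of test $j$ gives a conditional clause $T_j(\vec z)\leftarrow T_{j-1}(\vec z)\land\alpha$, with $\alpha$ omitted if absent. The last clause derives the head of~\eqref{eq:split} from $T_n(\vec z)$.

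\begin{lemma}\label{l:correct}
For every OMQ $\omq$ as in Theorem~\ref{thm:main}, the query $(\Pi_\omq,\Goal)$ is a rewriting of $\omq$.
\end{lemma}

The proof, given in the appendix, follows the decomposition of Lemma~\ref{l:dec}.

We can now finish the proof of Theorem~\ref{thm:main}. The program is nonrecursive, since $(|U|,|B|)$ decreases lexicographically from heads to bodies. Its width is at most $(k+1)r$. A component of $\hat G-B$ is specified by its least vertex, and membership in it is decidable in logspace~\cite{Reingold}. So states, symbolic labellings and admissible partitions have descriptions of $O(\log|\omq|)$ bits, and the clauses can be enumerated in logspace. We then apply Lemma~\ref{l:cond}. In a derivation, the sets $D$ are nonempty and disjoint. Hence there are at most $2|V|$ splitting clauses, each preceded by at most $k$ forgetting clauses and each expanding to a chain of polynomial length. We may assume that $|\Pi_\omq|\ge|\omq|$, so evaluation is in \LOGCFL{} by Lemma~\ref{l:eval}.

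\section{Bounded-Pathwidth CQs and Linear Rewritings}

If $G$ has bounded pathwidth and $F$ has bounded height, the program need not branch.

\begin{theorem}\label{thm:lin}
Fix $r\ge2$ and $s,t\ge1$. Consider the OMQs such that $G$ has pathwidth $\le t$ and either $G$ has no induced path of length $>s$ or $\On$ has depth $\le s$. A deterministic logspace transducer computes for these OMQs linear NDL-rewritings of bounded width, which can be evaluated in \NL.
\end{theorem}
\begin{proof}
For every homomorphism $h$ as above, each node $u$ has at most $r^s$ ancestors. For depth $\le s$, this follows from Lemma~\ref{l:forest}~(iii). In the other case, let $f$ be an ancestor of $u$. A shortest path in $G[X_f]$ between the variables named $u$ and $f$ is induced, so $f\in\up^s(u)$ by Lemma~\ref{l:forest}~(ii).

For fixed $t$, a path decomposition $A_1,\dots,A_m$ of $G$ of width $\le t$ can be computed in logspace~\cite{KM}. For $0\le i\le m$, let $Y_i$ consist of the variables outside $A_1\cup\dots\cup A_i$ and their names. Put $k=(t+1)(r^s+2)$ and change $\Pi_\omq$ as follows. A state is now a pair $(B,U)$ of disjoint sets such that $|B|\le k$, all $\hat G$-neighbours of $U$ lie in $B\cup U$, and $U=Y_i\setminus S\ne\emptyset$ for some $i$ and some $S$ with $|S|\le k$. A partition is admissible if it has at most one part and that part forms a state with $B'$. The goal clause is $\Goal\leftarrow P_{\emptyset,Y_0}$. This program is linear, has bounded width and is computable in logspace. The soundness part of the proof of Lemma~\ref{l:correct} applies unchanged.

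For completeness, take $h$, and let $B_1,\dots,B_m$ be the extension of $A_1,\dots,A_m$. Then $|B_i|\le k$. Put $B_0=\emptyset$, and let $U_i$ be the set of vertices outside $B_0\cup\dots\cup B_i$. A vertex of $Y_i$ occurs in a bag after $B_i$, so if it occurs in $B_0\cup\dots\cup B_i$, then it occurs in $B_i$. Hence $U_i=Y_i\setminus B_i$. For $i<m$, the neighbourhood $N^+(U_i)$ of $U_i$ in $G^+$ is contained in $B_{i+1}$.

We derive $P_{N^+(U_i),U_i}[\lambda_h]$ for all nonempty $U_i$ by downward induction on $i$. If $U_i=U_{i+1}$, there is nothing to do. Otherwise, we use the splitting clause with $D=B_{i+1}\cap U_i$, whose tests hold since $\lambda_h$ is a certificate. Its IDB body atom, if there is one, follows from the induction hypothesis by forgetting clauses. The case $i=0$ gives the goal, and Lemmas~\ref{l:eval} and~\ref{l:cond} complete the proof.\qed
\end{proof}

\section{Classes of CQs Closed under Induced Minors}

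We now show that, for such classes, neither the bound on treewidth nor the exclusion of a spider can be dropped. The lower bounds adapt known constructions.

\begin{theorem}\label{thm:tri}
Let $\K$ be a nonempty class of nonempty graphs closed under induced minors. Consider all OMQs with Gaifman graphs in $\K$, either for \OWLQL{} or for linear tgds with a fixed arity bound $r\ge2$.
\begin{enumerate}
\item If $\K$ has bounded treewidth and omits some path, then answering these OMQs is \NL-complete.
\item If $\K$ has bounded treewidth, contains all paths and omits some spider, then it is \LOGCFL-complete.
\item Otherwise, it is \NP-complete.
\end{enumerate}
In the first two cases, the upper bound is attained by logspace-computable NDL-rewritings of bounded width. In the third case, these OMQs do not have NDL-rewritings of polynomial size and bounded width.
\end{theorem}
\begin{proof}
Graphs with no $K_{t+1,t+1}$ subgraph and no induced path of length $>s$ have no path longer than a bound depending only on $s$ and $t$~\cite{GRS}. So, in the first case, depth-first search forests have bounded height, and their branches give path decompositions of bounded width. Thus Theorem~\ref{thm:lin} applies. Hardness holds for the CQ $A(x)$, since concept inclusions encode directed reachability. In the second case, Theorem~\ref{thm:main} applies, and answering \OWLQL{} OMQs with path-shaped CQs is \LOGCFL-hard~\cite[Theorem~22]{PODS17}. In the third case, membership in \NP{} follows by guessing a certificate. There are two possibilities to consider.

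\smallskip
\emph{$\K$ contains all spiders.} We follow the method of~\cite{KKZ11,Price}. Given a CNF with variables $p_1,\dots,p_n$ and clauses $C_1,\dots,C_m$, take the following axioms for $1\le i\le n$, $1\le j\le m$ and $c\in\{0,1\}$:
\begin{gather*}
A_{i-1}\sqsubseteq\exists P_{i,c},\qquad \exists P_{i,c}^-\sqsubseteq A_i,\qquad P_{i,c}^-\sqsubseteq R_j,\\
E_j\sqsubseteq\exists S_j,\qquad \exists S_j^-\sqsubseteq E_j,\qquad S_j\sqsubseteq R_j,\\
\exists P_{i,c}^-\sqsubseteq E_j\quad\text{if setting $p_i=c$ satisfies }C_j.
\end{gather*}
The Boolean CQ consists of $A_n(y)$ and, for each $j$, an $R_j$-path of length $n+1$ from $y$ through fresh variables. Its graph is an induced subgraph of a spider, and so belongs to $\K$. For $J\subseteq\{1,\dots,m\}$, let $\A_J=\{A_0(a)\}\cup\{E_j(a)\mid j\in J\}$. The chase contains a binary tree of depth $n$. Its leaves are the $A_n$-elements, and they represent the truth assignments. An $R_j$-path from a leaf can climb at most $n$ steps. It can leave the tree only at an $E_j$-element, and from there it can continue indefinitely. So the answer over $\A_J$ is `yes' iff the clauses $C_j$ with $j\notin J$ are jointly satisfiable. Taking $J=\emptyset$ gives \NP-hardness.

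Now let $\kappa=\lfloor M^{1/4}\rfloor$, and take variables $p_{i,v}$ for $1\le i\le\kappa$ and $1\le v\le M$. Consider the CNF with clauses $\bigvee_v p_{i,v}$ for all $i$, and $\neg p_{i,v}\lor\neg p_{i',v'}$ for all $i\ne i'$ and all $v,v'$. Given a graph on $M$ vertices, let $J$ index the clauses of the second kind for which $vv'$ is an edge. The answer over $\A_J$ is `yes' iff the graph has a $\kappa$-clique. Over ABoxes with one individual, an NDL program $\Pi$ is a monotone circuit of size $O(|\Pi|)$. Monotone circuits for this clique function have size $2^{M^{\Omega(1)}}$~\cite{AB}. So every NDL-rewriting of these OMQs has size $2^{|\omq|^{\Omega(1)}}$.

\smallskip
\emph{$\K$ has unbounded treewidth.} For every $n$, each connected graph of sufficiently large treewidth can be contracted to $K_n$, to $\Gamma_n$, or to $\Gamma_n$ with a universal vertex added~\cite{FGT}. Here $\Gamma_n$ is the $n\times n$ grid triangulated by parallel diagonals, with one corner joined to all boundary vertices. Deleting the boundary and the universal vertex, we see that $\K$ contains all cliques or all such triangulated grids. In either case, we can reduce the \NP-complete problem of tiling an $n\times n$ square with a given first row. The individuals are the tiles and the variables are the cells. Two binary predicates express horizontal and vertical compatibility, and unary predicates fix the first row. All other edges carry a predicate that holds for every pair of tiles.

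For the width, we use the standard unfolding argument (cf.~\cite{DKV}). Take a connected $G\in\K$ with at least one edge. Let $\On=\emptyset$, and let $\q$ be the Boolean CQ with a different binary predicate for each edge of $G$. Its only endomorphism is the identity. Given a rewriting of width $w$, take a derivation of the goal over $\q$, viewed as an ABox. Give each clause occurrence its own variables, and identify them only as required by equalities and by matching body atoms with heads. The EDB atoms then form an ABox $\A'$ of treewidth $<w$ that maps homomorphically to $\q$. The goal is derivable over $\A'$, so $\q$ also maps to $\A'$. The composition is the identity on $\q$, and hence $\q$ embeds in $\A'$. Thus $w$ exceeds the treewidth of $G$.\qed
\end{proof}

\section{Conclusions}

For classes of CQ graphs closed under induced minors, arbitrary \OWLQL{} ontologies add exactly one obstacle to efficient rewriting beyond large treewidth, namely large spiders. The same is true of linear tgds of bounded arity. When both obstacles are absent, a logspace-computable NDL-rewriting attains the optimal combined complexity.

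Without the closure assumption, our conditions are sufficient, but we have no characterisation. For instance, the $3\times n$ grids have all spiders as induced minors, yet they are tractable for \OWLQL{} by Theorem~\ref{thm:main}~(b). Also, the width of our rewritings and the exponent in their size grow quickly with $s$, and they are larger than in~\cite{DL16,PODS17} on the classes treated there. We have not implemented the construction. It remains open whether the width can be bounded in terms of $r$ and $t$ alone.

\appendix

\section{Proofs}

\noindent\textbf{Proof of Lemma~\ref{l:forest}.}
Write $\beta_u$ for $\beta_{h(u)}$. We first show that
\begin{equation}\label{eq:desc}
\text{every atom of $\C$ containing $h(y)$, for some $y\in X_u$, is a descendant of }\beta_u.
\end{equation}
By (C1), it suffices to consider the atoms $\beta_{h(y)}$. The claim is true for the variable named $u$. Suppose it is true for $y$, and let $z\in X_u$ be adjacent to $y$. The image of an atom containing $y$ and $z$ descends from both $\beta_u$ and $\beta_{h(z)}$, so these two atoms are comparable. Since $h(z)\ge h(u)$, the atom $\beta_{h(z)}$ is a descendant of $\beta_u$. As $X_u$ is connected, \eqref{eq:desc} follows.

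Let $z\in N(X_u)$. Then $h(z)$ is an individual or a null older than $h(u)$, and by~\eqref{eq:desc} it occurs in a descendant of $\beta_u$. So (C2) gives
\begin{equation}\label{eq:occ}
h(z)\text{ occurs in }\beta_u,\text{ for every }z\in N(X_u).
\end{equation}

(i) If $z\in N(X_u)$ is anonymous, then $X(z)\supsetneq X_u$, so $b(z)$ is a proper ancestor of $u$. Different ancestors $v$ of $u$ have different nulls $h(v)$, and therefore $|\up(u)|\le r$ by~\eqref{eq:occ}. Let $p$ be the parent of $u$. The connected set $X_p$ contains some $z\in N(X_u)$. Then $b(z)$ is both a proper ancestor of $u$ and a descendant of $p$, so $b(z)=p$. This holds for every $z\in N(X_u)\cap X_p$, and all other vertices of $N(X_u)$ belong to $N(X_p)$. Hence $p\in\up(u)\subseteq\{u\}\cup\up(p)$.

(ii) Let the path be $x=y_0,\dots,y_n=y$. Put $f_0=b(x)$. Put $f_{i+1}=f_i$ if $y_{i+1}\in X_{f_i}$, and $f_{i+1}=b(y_{i+1})$ otherwise. Then $y_i\in X_{f_i}$ and $f_{i+1}\in\up(f_i)$. Each $f_i$ is a descendant of $b(y)$, because the path lies in $X_{b(y)}$. Since $y\in X_{f_n}$, we obtain $b(y)=f_n\in\up^n(b(x))\subseteq\up^j(b(x))$.

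(iii) By (i) and~\eqref{eq:occ}, the null of the parent of $u$ is older than $h(u)$ and occurs in $\beta_u$. This gives the first claim. Now let $r=2$, and let $y,z$ be adjacent. If $h(y)=h(z)$, or if both are individuals, then the levels are equal. Otherwise, we may assume that $z\in N(X_u)$ for $u=b(y)$. If $z$ is anonymous, then $b(z)$ is the parent of $u$ by (i). If not, then $\beta_u$ contains the individual $h(z)$ and has no room for the null of a parent, so $u$ is a root.

(iv) Obtain a pattern $\varphi_u$ from $\beta_u$ by replacing $h(v)$ with $v$ for all $v\in\up(u)$ and quantifying the remaining nulls. Label each node $u$ by $(u,p,\lev(u),\varphi_u)$, where $p$ is the parent of $u$, or $u$ itself if $u$ is a root. Leave the other names blank. Give each anonymous $y$ the label of $b(y)$, and each other variable $y$ the label $h(y)$. Then (T1) holds.

For (T2), suppose first that $u$ is a root. Then $\exists u\,\varphi_u$ is $\beta_u$ with all nulls quantified, and by (C2) it is entailed by the ancestor of $\beta_u$ in $\A$. Suppose next that $u$ has a parent $p$. By~\eqref{eq:desc}, $\beta_u$ is a descendant of $\beta_p$. The individuals of $\exists u\,\varphi_u$ occur in $\beta_p$, and its names belong to $\up(p)$ and so occur in $\varphi_p$. Hence $\varphi_p$ entails $\exists u\,\varphi_u$ by (C2).

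For (T3), let $\gamma\in\q$. If $h(\gamma)$ has no nulls, then it is entailed by its ancestor in $\A$. Otherwise, take a variable $y$ of $\gamma$ with the youngest null, and let $u=b(y)$. Each variable $z$ of $\gamma$ has $b(z)=u$ or belongs to $N(X_u)$. So all terms of $\gamma\lambda_h$ occur in $\varphi_u$. As $h(\gamma)$ is a descendant of $\beta_u$, the pattern $\varphi_u$ entails $\gamma\lambda_h$ by (C2).\qed

\bigskip

\noindent\textbf{Proof of Lemma~\ref{l:correct}.}
Equality of labels and entailment are preserved when individuals are substituted for datalog variables. They are also preserved when distinct individuals are replaced by distinct datalog variables. So the usable ground instances of splitting clauses correspond exactly to the ordinary labellings of $B'$ that satisfy the side conditions, label the answer variables in $D$ according to $\vec a$, and pass the tests with scope in $B'$.

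\emph{Soundness.} Take a derivation of $\Goal(\vec a)$. The goal clause partitions the vertices of $\hat G$, and each splitting clause partitions $U$ into $D,U_1,\dots,U_m$. So each vertex belongs to exactly one set $D$, where it receives a label. It keeps this label for as long as it is remembered. This defines a labelling $\lambda$ with $\lambda(\vec x)=\vec a$. We show that the scope of every test is contained in the set $B'$ of some splitting clause.

Let $\gamma\in\q$. Its variables form a clique of $\hat G$. There are no edges between different parts of a partition, so the variables of $\gamma$ that are still unlabelled always lie in a single set $U$. While there is such a variable, the labelled ones have a neighbour in $U$ and cannot be forgotten. So all of them are in $B'$ when the last one is labelled.

Next, let $v$ point to $w$. When $v$ is labelled, we have $w\in B\cup U$. Either $w\in B'$, or $w$ lies in some $U_i$. In the latter case, $v$ cannot be forgotten on the branch that leads to the labelling of $w$. In both cases, $v$ and $w$ lie together in some set $B'$. Finally, a test whose scope is a single vertex is performed when that vertex is labelled. Thus $\lambda$ is a certificate, and Lemma~\ref{l:sound} applies.

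\emph{Completeness.} Let $\On,\A\models\q(\vec a)$. Take $h$, the certificate $\lambda_h$ and the tree decomposition of Lemma~\ref{l:dec}, with an arbitrary root. Write $N^+$ for neighbourhoods in $G^+$. For a set $U$ connected in $G^+$, let $B_U$ be the topmost bag that meets $U$. Call such a set a \emph{region} if $N^+(U)\subseteq B_U$ and $(N^+(U),U)$ is a state. We show by induction on $|U|$ that $P_{N^+(U),U}[\lambda_h]$ is derivable for every region $U$.

Put $B=N^+(U)$ and $D=B_U\cap U$. Then $D\ne\emptyset$ and $B'=B\cup D\subseteq B_U$, and all pointers from $D$ lead into $B\cup U$. Let $U_1,\dots,U_m$ be the components of $G^+[U\setminus D]$. The set $U\setminus D$ is disjoint from $B_U$, and its neighbourhood is contained in $B'$. So the components of $\hat G[U\setminus D]$ are components of both $\hat G-B'$ and $\hat G-B_U$. By Lemma~\ref{l:dec}, at most $k$ of them are linked to another one. Hence the partition is admissible.

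Each $B_{U_i}$ lies below $B_U$. A vertex of $N^+(U_i)$ belongs to $B_U$ and shares a bag with a vertex of $U_i$. That bag is $B_{U_i}$ or lies below it, so the vertex belongs to $B_{U_i}$. Thus $U_i$ is a region, and $P_{N^+(U_i),U_i}[\lambda_h]$ is derivable by induction. The vertices of $B'\setminus N^+(U_i)$ have neither neighbours nor pointers in $U_i$, so forgetting clauses give $P_{B',U_i}[\lambda_h]$. Since $\lambda_h$ is a certificate for $\vec a$, clause~\eqref{eq:split} now gives $P_{B,U}[\lambda_h]$.

Finally, no link joins two components of $\hat G$, because the sets $X_u$ are connected. So these components are regions with empty neighbourhoods, and the goal clause derives $\Goal(\vec a)$.\qed

\end{document}
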